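\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\bf Optimal Entropy Contraction for the Curveball and Switch Markov Chains on Some Classes of Binary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case spectral gaps of the Curveball and switch Markov chains on binary matrices with fixed marginals were recently determined by Fu, Qin and Wang. We ask whether relative entropy contracts at the same rate. We prove this, with the optimal constant, for arbitrary row sums when there are three rows or when all column sums are at most two. As a consequence, the double edge swap chain for the loopless configuration model with $n$ edges mixes in $O(n^2\log n)$ steps for every degree sequence. The main tool is a Brascamp--Lieb inequality with exponent two for the rows, which we also establish for all matrices with equal column sums. For general marginals we reduce this inequality to one about row counts, but we do not prove it.
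\end{abstract}

\section{Introduction}
Let $\Omega=\Omega(r,c)$ be the set of binary $m\times n$ matrices with row sums $r=(r_1,\dots,r_m)$ and column sums $c=(c_1,\dots,c_n)$. We assume that $m,n\geq 2$ and $\Omega\neq\emptyset$, and we write $\pi$ for the uniform distribution on $\Omega$. Sampling from $\pi$ is usually done with one of two Markov chains, which we first describe informally.

The (lazy) \emph{switch chain} of Kannan, Tetali and Vempala \cite{KTV} picks a random \emph{box}, consisting of two rows and two columns. If the box contains one of the \emph{checkerboards}
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
a fair coin decides which of the two it will contain next. The \emph{Curveball chain} \cite{Verhelst,Strona} picks two random rows and redraws them from $\pi$, conditionally on the other rows. We write
$$
q_c=\binom m2^{-1}\qquad\text{and}\qquad q_s=\binom m2^{-1}\binom n2^{-1}
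$$
for the probability of picking a given pair of rows and a given box, respectively.

Fu, Qin and Wang \cite{FQW} proved that the spectral gaps of the two chains are at least $q_c$ and $q_s$, for all marginals. Passing from a spectral gap to a mixing time costs a factor $\ln|\Omega|$, which can be of order $mn$. This factor drops to $\ln\ln|\Omega|$ if the variance in their inequality can be replaced by the entropy $\Ent f=\E[f\ln f]-\E f\ln\E f$. We expect that this is always possible. Let $\Ent_{ij}f$ be the entropy of $f$ conditionally on all rows except $i$ and $j$.

\begin{conjecture}\label{conj}
For all marginals and all $f:\Omega\to[0,\infty)$,
\begin{equation}\label{eq:factor}
\Ent f\ \leq\ \sum_{1\leq i<j\leq m}\E[\Ent_{ij}f].
\end{equation}
\end{conjecture}

This work falls short of proving Conjecture \ref{conj} in general. Our main result proves it for three families of column sums, with no condition on the row sums. Here $D(\cdot\|\cdot)$ denotes relative entropy and $\tau(\epsilon)$ the mixing time (see Section \ref{sec:markov}).

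\begin{theorem}[Entropy contraction]\label{thm:main}
Suppose that all column sums belong to the same one of the sets
\begin{equation}\label{eq:families}
\{0,1,2\},\qquad\{m-2,m-1,m\},\qquad\{0,1,m-1,m\}.
\end{equation}
Then (\ref{eq:factor}) holds. Moreover, let $P$ be the Curveball chain and $q=q_c$, or let $P$ be the switch chain and $q=q_s$. Then for every distribution $\nu$ on $\Omega$,
$$
D(\nu P\|\pi)\leq(1-q)\,D(\nu\|\pi),\qquad\text{and}\qquad
\tau(\epsilon)\leq\Big\lceil\frac1q\,\ln\frac{mn}{2\epsilon^2}\Big\rceil .
$$
\end{theorem}

The third family contains every instance with three rows. The first contains the incidence matrices of loopless multigraphs with arbitrary degrees. The constants $q_c$ and $q_s$ cannot be improved. The theorem also extends to products of instances of the form (\ref{eq:families}), and on these the mixing time bounds are attained up to a constant factor (Section \ref{sec:tight}).

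We derive Theorem \ref{thm:main} from an inequality for the rows $A_1,\dots,A_m$ of a uniformly random $A\in\Omega$, which holds more widely. Call a column sum \emph{trivial} if it is $0$ or $m$.

\begin{theorem}[Row inequality]\label{thm:rows}
Suppose that the non-trivial column sums are all equal, or that they take two values, one of which is $1$ or $m-1$. Then for all non-negative functions $g_1,\dots,g_m$,
$$
\E\Big[\prod_{i=1}^m g_i(A_i)\Big]\ \leq\ \prod_{i=1}^m\E\big[g_i(A_i)^2\big]^{1/2}.
$$
\end{theorem}

\subsection{Related work}
Kannan, Tetali and Vempala \cite{KTV} conjectured that the switch chain mixes rapidly for all marginals. This was settled for binary matrices in \cite{FQW}, and for simple undirected graphs in \cite{OpenAI}. The proof in \cite{FQW} reduces the problem to three rows, and then treats a count variable and the Johnson harmonics separately. We use the same division into counts and the rest, but replace the harmonic analysis by a symmetrization. The case $m=3$ of Theorem \ref{thm:main} gives back the three-row inequality of \cite{FQW} on taking $f=1+\delta h$ and $\delta\to0$.

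Bounds that avoid the factor $\ln|\Omega|$ were obtained by Tikhomirov and Youssef \cite{TY} for regular bipartite graphs. Robertson \cite{Robertson} obtained such bounds for graphs whose number of edges is at least a constant times the eighth power of the maximum degree. These results are stronger than ours in their sparse regimes, whereas Theorem \ref{thm:main} allows arbitrarily large and unequal row sums.

For permutation matrices, Theorem \ref{thm:rows} is the permanent inequality of Carlen, Lieb and Loss \cite{CLL}. Related inequalities for slices are due to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. Bristiel and Caputo \cite{BC} proved sharp entropy inequalities for block shuffles of permutations. Our symmetrization is a discrete version of the heat flow argument in \cite{CLL,BCLM}.

We rely on three further ideas from the literature. The first is the martingale induction of Lee and Yau \cite{LY}. The second is the derivation of entropy contraction from a bounded coupling, by controlling the Lipschitz constant of a log-density, due to Caputo, M\"unch and Salez \cite{CMS}. The third is the decomposition of the switch chain into walks on Johnson graphs, on which the Curveball chain acts as a heat bath, due to Carstens and Kleer \cite{CK}.

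\section{General framework}
Let $X=(X_1,\dots,X_m)$ be a random vector taking finitely many values. All functions are defined on the support of $X$. For $f\geq0$ we write $f_i=\E[f\mid X_i]$, and $\Ent_{ij}f$ is the entropy of $f$ given all coordinates except $i$ and $j$. We use two standard facts. For any random variable $Y$ that is a function of $X$,
\begin{equation}\label{eq:chain}
\Ent f=\Ent(\E[f\mid Y])+\E[\Ent(f\mid Y)].
\end{equation}
If $\E f=1$ and $h\geq0$ is not identically zero, then
\begin{equation}\label{eq:gibbs}
\E[f\ln h]\leq\Ent f+\ln\E h.
\end{equation}

\begin{definition}
The vector $X$ is \emph{$2$-subadditive} if $\sum_i\Ent f_i\leq2\Ent f$ for all $f\geq0$.
\end{definition}

The following duality is a special case of a result of Carlen and Cordero-Erausquin \cite{CC}.

\begin{proposition}\label{prop:dual}
The vector $X$ is $2$-subadditive if and only if
\begin{equation}\label{eq:BL}
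\E\Big[\prod_i g_i(X_i)\Big]\leq\prod_i\E\big[g_i(X_i)^2\big]^{1/2}\qquad\text{for all }g_1,\dots,g_m\geq0.
\end{equation}
\end{proposition}
\begin{proof}
By continuity and scaling we only need to consider positive, normalized functions. Assume (\ref{eq:BL}) and let $\E f=1$. Then $h=\prod_i\sqrt{f_i}$ satisfies $\E h\leq1$, so (\ref{eq:gibbs}) gives
$$
\tfrac12\sum_i\Ent f_i=\E[f\ln h]\leq\Ent f.
$$
Conversely, let $X$ be $2$-subadditive and $\E g_i^2=1$ for all $i$. Put $Z=\E\prod_ig_i$ and $f=Z^{-1}\prod_ig_i$. Applying (\ref{eq:gibbs}) to $f_i$ and $g_i^2$ gives
$$
\Ent f+\ln Z=\tfrac12\sum_i\E[f_i\ln g_i^2]\leq\tfrac12\sum_i\Ent f_i\leq\Ent f.
$$
Hence $Z\leq1$.
\end{proof}

The constant two is exactly what is needed for the induction of \cite{LY} to lose nothing.

\begin{proposition}\label{prop:induction}
Let $m\geq2$. Suppose that for every $S\subseteq\{1,\dots,m\}$ with $|S|\geq3$, the vector $(X_i)_{i\in S}$ is $2$-subadditive conditionally on every feasible value of the other coordinates. Then $\Ent f\leq\sum_{i<j}\E[\Ent_{ij}f]$ for all $f\geq0$.
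\end{proposition}
\begin{proof}
For $m=2$ there is equality. Let $m\geq3$. By (\ref{eq:chain}) and $2$-subadditivity,
$$
(m-2)\Ent f\leq\sum_k(\Ent f-\Ent f_k)=\sum_k\E[\Ent(f\mid X_k)].
$$
By induction, the $k$-th term on the right is at most the sum of $\E[\Ent_{ij}f]$ over the pairs that avoid $k$. Every pair avoids exactly $m-2$ indices, and we divide by $m-2$.
\end{proof}

We next give a criterion for $2$-subadditivity, following the method of \cite{CMS}. Call $b,b'\in\mathbb Z^m$ \emph{adjacent} if $b-b'=e_i-e_j$ for some $i\neq j$.

\begin{theorem}\label{thm:coupling}
Let $X$ take values in $\mathbb Z^m$, and suppose that
\begin{enumerate}
\item[i)] the support of $X$ is connected under adjacency;
\item[ii)] whenever $s$ and $s+1$ are feasible values of $X_i$, the laws of $X$ given $X_i=s$ and given $X_i=s+1$ can be coupled so that the two samples are always adjacent.
\end{enumerate}
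Then $X$ is $2$-subadditive.
\end{theorem}
\begin{proof}
Fix $C>2$. For $f>0$ with $\E f=1$ define
$$
\Phi(f)=\sum_i\Ent f_i-C\Ent f,\qquad Z=\E\prod_if_i^{1/C},\qquad f'=\frac1Z\prod_if_i^{1/C}.
$$
Then $\Phi(f)=C\ln Z+C\,\E[f\ln(f'/f)]\leq C\ln Z$ by (\ref{eq:gibbs}). The same inequality gives $\Ent f_i'\geq\E[f'\ln f_i]$, so
$$
\Phi(f')\geq\sum_i\E[f'\ln f_i]-C\,\E[f'\ln f']=C\ln Z\geq\Phi(f).
$$

Let $\ell(f)$ be the maximum of $|\ln f(b)-\ln f(b')|$ over adjacent $b,b'$ in the support. By ii), we have $|\ln f_i(s+1)-\ln f_i(s)|\leq\ell(f)$ whenever both terms are defined. Adjacent vectors differ in two coordinates, by one in each. Therefore
$$
\ell(f')\leq\frac2C\,\ell(f).
$$
Along the sequence $f,f',f'',\dots$ the quantity $\ell$ thus tends to zero. By i) and the normalization, the sequence converges to the constant function $1$. Since $\Phi$ is continuous and does not decrease along the sequence, $\Phi(f)\leq\Phi(1)=0$. Now let $C\downarrow2$, and extend to $f\geq0$ by scaling and continuity.
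\end{proof}

\subsection{Markov chain definitions}\label{sec:markov}
For a distribution $\nu$ on $\Omega$ with density $f=\nu/\pi$, the \emph{relative entropy} is $D(\nu\|\pi)=\Ent f$. All our transition matrices $P$ are symmetric, so the density of $\nu P$ is $Pf$. The \emph{mixing time} $\tau(\epsilon)$ is the first time at which the total variation distance to $\pi$ is at most $\epsilon$ from every starting state.

Suppose that $\Ent(Pf)\leq(1-q)\Ent f$ for all $f\geq0$. The relative entropy of a point mass is $\ln|\Omega|$. By Pinsker's inequality, the squared distance after $t$ steps is then at most $\frac12e^{-qt}\ln|\Omega|$. As $\ln|\Omega|\leq mn$, we get
\begin{equation}\label{eq:mixing}
\tau(\epsilon)\leq\Big\lceil\frac1q\ln\frac{mn}{2\epsilon^2}\Big\rceil .
\end{equation}

\subsection{Stable polynomials and Johnson graphs}
A non-zero polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary part. Products of stable polynomials are stable, and so are the elementary symmetric polynomials $\mathsf e_k$. We use the following published results.

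\begin{enumerate}
\item[(S1)] \cite{BB} Let $T$ be a linear operator on the polynomials of degree at most $d$ in each of $x_1,\dots,x_m$. If $T\big[\prod_i(x_i+w_i)^d\big]$ is stable as a polynomial in $(x,w)$, then $T$ maps every stable polynomial to a stable polynomial or to zero.
\item[(S2)] \cite{BB,BBL} Let $p$ be stable, of degree at most $d$ in each variable. Replacing every power $x_i^b$ by $\binom db^{-1}\mathsf e_b(x_{i1},\dots,x_{id})$ gives a stable polynomial.
\item[(S3)] Let $Y$ be a random $0/1$ vector whose generating polynomial $\E\prod_ax_a^{Y_a}$ is homogeneous and stable. Then the support of $Y$ is the set of bases of a matroid \cite{COSW}. Moreover, $Y$ has the stochastic covering property \cite{PP}. That is, let $y$ and $y'$ be feasible values of a subvector $Y_S$, where $y'$ arises from $y$ by changing one $0$ into a $1$. Then the conditional laws of the other coordinates can be coupled so that the sample given $y'$ arises from the sample given $y$ by changing one $1$ into a $0$.
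\end{enumerate}

\begin{proposition}\label{prop:stable}
Let $X$ take finitely many values in $\mathbb Z_{\geq0}^m$. If $\E\prod_ix_i^{X_i}$ is homogeneous and stable, then $X$ is $2$-subadditive.
\end{proposition}
\begin{proof}
Let $d$ be an upper bound for all $X_i$. Given $X$, choose independently for every $i$ a uniformly random $0/1$ vector $(Y_{i1},\dots,Y_{id})$ with $X_i$ ones. By (S2), the generating polynomial of $Y$ is homogeneous and stable, so (S3) applies.

The bases of a matroid are connected by single exchanges. Such an exchange either preserves $X$ or changes it into an adjacent vector. This gives condition i) of Theorem \ref{thm:coupling}.

For condition ii), take nested values $y$ and $y'$ of $(Y_{i1},\dots,Y_{id})$ with $s$ and $s+1$ ones. The law of $X$ given $y$ is its law given $X_i=s$, and similarly for $y'$. The coupling in (S3) therefore produces adjacent values of $X$.
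\end{proof}

We identify the vertices of the Johnson graph $J(t,u)$ with the vectors in $\{0,1\}^t$ that have $u$ ones. The uniform distribution on them has generating polynomial proportional to $\mathsf e_u$. Fixing some coordinates gives a distribution of the same kind. Propositions \ref{prop:induction} and \ref{prop:stable} thus yield the following known fact, compare \cite{BCLM,BC}.

\begin{corollary}\label{cor:johnson}
A uniformly random vertex of $J(t,u)$ is $2$-subadditive, and it satisfies $\Ent f\leq\sum_{a<b}\E[\Ent_{ab}f]$ for all $f\geq0$.
\end{corollary}

\section{Binary matrices and the row inequality}
Let $A$ be uniform on $\Omega$. Group the columns into \emph{classes} according to their sums. The \emph{count vector} $B_i$ of row $i$ lists the number of ones that this row has in each class. The next result holds for all marginals.

\begin{theorem}\label{thm:reduction}
The rows $(A_1,\dots,A_m)$ are $2$-subadditive if and only if the count vectors $(B_1,\dots,B_m)$ are.
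\end{theorem}
\begin{proof}
We work with the equivalent inequality (\ref{eq:BL}). One direction is immediate, because $B_i$ is a function of $A_i$. For the other, consider
$$
Z(g)=\E\prod_ig_i(A_i)
$$
on the compact set of tuples $g=(g_1,\dots,g_m)$ of non-negative functions with $\E g_i^2=1$ for all $i$. Among the maximizers of $Z$, choose one for which $\sum_i\E g_i^4$ is smallest. It suffices to show that every $g_i$ is a function of $B_i$.

Let $a$ and $b$ be two columns with $c_a=c_b$, and let $\sigma$ denote the operation of interchanging them. Then $\sigma$ is a bijection of $\Omega$, so it preserves the law of every row. Define
$$
\tilde g_i(S)=\Big(\frac{g_i(S)^2+g_i(\sigma S)^2}{2}\Big)^{1/2},
$$
which again satisfies $\E\tilde g_i^2=1$. We claim that $Z(\tilde g)\geq Z(g)$.

Condition on all columns except $a$ and $b$. This determines $A(i,a)+A(i,b)$ for every row $i$. Let $R$ be the set of rows for which this sum equals one. A row outside $R$ is determined and is fixed by $\sigma$, so $g_i$ and $\tilde g_i$ agree on it. Since $c_a=c_b$, exactly half of the rows of $R$ have their one in column $a$, and all choices of this half are equally likely. In other words, $(A(i,a))_{i\in R}$ is a uniform vertex of $J(|R|,|R|/2)$. Each row $i\in R$ takes two values, $S_i$ and $\sigma S_i$, with probability $1/2$ each.

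By Corollary \ref{cor:johnson} and Proposition \ref{prop:dual}, the conditional expectation of $\prod_{i\in R}g_i(A_i)$ is at most $\prod_{i\in R}\tilde g_i(S_i)$. The latter equals $\prod_{i\in R}\tilde g_i(A_i)$ for every outcome, because $\tilde g_i$ is invariant under $\sigma$. Multiplying by the factors outside $R$ and averaging proves the claim.

Hence $\tilde g$ is also a maximizer. By strict convexity, $\E\tilde g_i^4\leq\E g_i^4$, with equality only if $g_i$ is invariant under $\sigma$. Our choice of $g$ forces equality for all $i$. So every $g_i$ is invariant under all transpositions of columns within a class, which means that it is a function of $B_i$.
\end{proof}

Columns with a trivial sum are the same in all matrices of $\Omega$. For the rest of this section we delete them and adjust the row sums accordingly.

\subsection{Equal column sums}
If there is at most one class, then the count vectors are deterministic. Theorem \ref{thm:reduction} and Proposition \ref{prop:dual} then give the first case of Theorem \ref{thm:rows}.

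In this case every row is a uniformly random set of its size. Exponential moment bounds for sampling without replacement therefore carry over to the whole matrix. Here is one example.

\begin{corollary}
Suppose that all column sums are equal, and let $N=\sum_ir_i\geq 1$. For any weights $\theta_{ia}\in[0,1]$, the statistic $W=\sum_{i,a}\theta_{ia}A(i,a)$ satisfies $\Pr(W\geq\E W+t)\leq\exp(-t^2/N)$ for all $t\geq0$.
\end{corollary}
\begin{proof}
Let $W_i$ be the contribution of row $i$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} gives $\ln\E e^{2\lambda(W_i-\E W_i)}\leq\lambda^2r_i/2$. Theorem \ref{thm:rows} then gives $\ln\E e^{\lambda(W-\E W)}\leq\lambda^2N/4$. Apply Markov's inequality with $\lambda=2t/N$.
\end{proof}

\subsection{Two column sums}
With two classes the count vectors are random. We show that their law is stable when one of the two sums is $1$.

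\begin{lemma}\label{lem:laguerre}
Let $0\leq r_1,\dots,r_m\leq d$. On the polynomials of degree at most $d$ in each variable, define $T$ by
$$
T\Big[\prod_ix_i^{b_i}\Big]=\prod_i\frac{x_i^{b_i}}{(r_i-b_i)!},
$$
where the right-hand side is zero if $b_i>r_i$ for some $i$. Then $T$ maps every stable polynomial to a stable polynomial or to zero.
\end{lemma}
\begin{proof}
The polynomial in (S1) is a product of $m$ factors, one for each $r=r_i$, of the form
$$
\sum_{b=0}^r\binom db\frac{x^bw^{d-b}}{(r-b)!}
=w^{d-r}\sum_{j=0}^r\binom d{r-j}\frac{x^{r-j}w^j}{j!}
=w^{d-r}x^rL_r^{(d-r)}(-w/x).
$$
Here $L_r^{(\alpha)}$ is the generalized Laguerre polynomial. For $\alpha\geq0$ its zeros $\rho_1,\dots,\rho_r$ are real and positive. The factor therefore equals $w^{d-r}\prod_l(w+\rho_lx)/r!$, which is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
It remains to treat two classes. Interchanging zeros and ones turns column sum $m-1$ into column sum $1$, and acts bijectively on the values of each row. So we may assume that there are $n_1$ columns with sum $1$ and $n_k$ columns with sum $k\neq1$.

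Let $X_i$ be the number of ones of row $i$ in the columns with sum $k$. Then $B_i=(r_i-X_i,X_i)$, so by Theorem \ref{thm:reduction} it suffices to show that $X$ is $2$-subadditive.

Fix $b$ with $\sum_ib_i=kn_k$. The number of ways to fill the columns with sum $k$ so that $X=b$ is the coefficient of $\prod_ix_i^{b_i}$ in $\mathsf e_k(x)^{n_k}$. The remaining columns can then be filled in $n_1!/\prod_i(r_i-b_i)!$ ways if $b\leq r$, and in no way otherwise. Hence, with $T$ as in Lemma \ref{lem:laguerre} for $d=n$,
$$
\E\prod_ix_i^{X_i}=\frac{n_1!}{|\Omega|}\;T\big[\mathsf e_k(x)^{n_k}\big].
$$
This polynomial is non-zero and homogeneous, and it is stable by Lemma \ref{lem:laguerre}. Proposition \ref{prop:stable} completes the proof.
\end{proof}

\section{Entropy contraction}
We now prove Theorem \ref{thm:main}, first for the Curveball chain and then for the switch chain.

\subsection{Curveball chain}
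The three families in (\ref{eq:families}) can be described without reference to $m$. In the first, every column has at most two ones. In the second, every column has at most two zeros. In the third, every column has at most one $1$ or at most one $0$. Each of these properties survives the deletion of rows.

Conditionally on some of the rows, the remaining $m'$ rows are uniform on a set of matrices with fixed marginals. By the above, its non-trivial column sums lie in $\{1,2\}$, in $\{m'-2,m'-1\}$ or in $\{1,m'-1\}$. In each case Theorem \ref{thm:rows} applies, so these rows are $2$-subadditive. Proposition \ref{prop:induction} now gives (\ref{eq:factor}).

Let $E_{ij}$ denote conditional expectation given all rows except $i$ and $j$. The Curveball chain has transition matrix $P_c=q_c\sum_{i<j}E_{ij}$. By convexity of the entropy, (\ref{eq:chain}) and (\ref{eq:factor}),
$$
\Ent(P_cf)\leq q_c\sum_{i<j}\Ent(E_{ij}f)=\Ent f-q_c\sum_{i<j}\E[\Ent_{ij}f]\leq(1-q_c)\Ent f.
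$$
Together with (\ref{eq:mixing}), this proves Theorem \ref{thm:main} for the Curveball chain.

\subsection{Switch chains}
For a box $x$, let $E_x$ and $\Ent_x$ denote expectation and entropy given all entries outside $x$. Let $\delta(A)$ be the number of boxes that contain a checkerboard in $A$. If $q>0$ and $q\,\delta(A)\leq1$ for all $A\in\Omega$, then
$$
P_q=I-q\sum_x(I-E_x)
$$
is a symmetric transition matrix. It performs each available switch with probability $q/2$. The choice $q=q_s$ gives the switch chain of the introduction.

\begin{proposition}\label{prop:switch}
If (\ref{eq:factor}) holds on $\Omega$, then $\Ent(P_qf)\leq(1-q)\Ent f$ for all $f\geq0$.
\end{proposition}
\begin{proof}
Fix all rows except $i$ and $j$. As in \cite{CK}, the possible matrices are the vertices of a Johnson graph. Its coordinates are the columns in which rows $i$ and $j$ differ, and redrawing two coordinates $a,b$ is the same as redrawing the box $\{i,j\}\times\{a,b\}$. Corollary \ref{cor:johnson} and (\ref{eq:factor}) therefore give
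\begin{equation}\label{eq:boxes}
\Ent f\leq\sum_x\E[\Ent_xf].
\end{equation}

We have $E_xf(A)=f(A)$ unless $x$ contains a checkerboard in $A$. So $P_qf(A)$ is a convex combination of $f(A)$, with weight $1-q\,\delta(A)$, and of $\delta(A)$ values $E_xf(A)$, with weight $q$ each. For the convex function $\varphi(z)=z\ln z$ this implies
$$
\varphi(P_qf)\leq\varphi(f)-q\sum_x\big(\varphi(f)-\varphi(E_xf)\big).
$$
Taking expectations gives $\Ent(P_qf)\leq\Ent f-q\sum_x\E[\Ent_xf]$, and we apply (\ref{eq:boxes}).
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Since the switch chain treats rows and columns alike, the bound for it also holds when the transposed instance is of the form (\ref{eq:families}).

If all column sums equal two, then $\Omega$ consists of the incidence matrices of the loopless multigraphs with $n$ labelled edges and degrees $r_1,\dots,r_m$. After forgetting the labels, a multigraph has probability inversely proportional to the product of the factorials of its edge multiplicities. This is the configuration model conditioned on having no loops, see \cite{FLNU}. The lazy \emph{double edge swap chain} picks two distinct edges and one endpoint of each, uniformly at random. With probability $1/2$ it exchanges these endpoints, unless this would create a loop.

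\begin{corollary}
For every realizable degree sequence with $n\geq2$ edges, the lazy double edge swap chain on loopless multigraphs satisfies $\tau(\epsilon)\leq\lceil2n^2\ln(n^2/\epsilon^2)\rceil$.
\end{corollary}
\begin{proof}
An exchange that changes the matrix and creates no loop is precisely a switch. A pair of columns contains at most four checkerboards, and the chain is $P_q$ with $1/q=4\binom n2\leq2n^2$. After removing isolated vertices we have $m\leq2n$. Now use Proposition \ref{prop:switch} and (\ref{eq:mixing}).
\end{proof}

\subsection{Products and tightness}\label{sec:tight}
Suppose that the rows and columns can be partitioned into sets $R_1,\dots,R_k$ and $C_1,\dots,C_k$ such that all matrices in $\Omega$ agree outside the blocks $R_l\times C_l$. The blocks are then independent, and each is uniform with fixed marginals. For independent variables, $\Ent f$ is at most the sum of the expected entropies in the individual variables. So if every block is of the form (\ref{eq:families}), then (\ref{eq:factor}) holds on $\Omega$, and all conclusions of Theorem \ref{thm:main} follow as before.

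\begin{example}
Let $m=n=2k$. For $l=1,\dots,k$, give rows $2l-1$ and $2l$ the sum $2(k-l)+1$, and give columns $2l-1$ and $2l$ the sum $2l-1$. The first two rows contain $2(n-2)+2$ ones, of which at most two can lie in the first two columns. Hence these rows are full outside the first two columns, and these columns are empty outside the first two rows. By induction, every matrix in $\Omega$ has $k$ checkerboards along the diagonal, with ones above them and zeros below them.

Thus $\Omega$ can be identified with $\{-1,1\}^k$. In one step, either chain redraws at most one coordinate, and each coordinate is chosen with probability $q=q_c$ or $q=q_s$. If $f$ depends on a single coordinate, then (\ref{eq:factor}) is an equality. For $f=1+\delta s_1$, where $s_1$ is the first coordinate, we have $Pf=1+(1-q)\delta s_1$. The contraction factor $1-q$ is attained when $k=1$.

Now start from the all-ones vector. After $t$ steps, each coordinate has mean $(1-q)^t$, and the product of two coordinates has mean $(1-2q)^t\leq(1-q)^{2t}$. The sum of the coordinates therefore has mean $k(1-q)^t$ and variance at most $k$. Under $\pi$ it has mean $0$ and variance $k$. By Chebyshev's inequality,
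$$
\tau(1/4)\geq\Big(\frac12-o(1)\Big)\frac{\ln k}{q}\qquad\text{as }k\to\infty.
$$
This matches (\ref{eq:mixing}) up to a factor $4+o(1)$, for both chains.
\end{example}

\begin{remark}
The case $k=1$ of the example also shows that the exponent two in Theorem \ref{thm:rows} cannot be lowered. To see this, let $g_1$ and $g_2$ be the indicators of the two rows of one checkerboard. Then $\E[g_1g_2]=1/2$, while the product of their $L^p$ norms is $2^{-2/p}$.
\end{remark}

\section{Conclusion}
Conjecture \ref{conj} remains open. By Proposition \ref{prop:induction} and Theorem \ref{thm:reduction}, it would follow if the count vectors were $2$-subadditive for all marginals. Our argument covers the case in which each count vector has a single degree of freedom and the joint law is stable. It does not cover two arbitrary column sums, or three distinct non-trivial ones. In particular, although Theorem \ref{thm:rows} holds for equal column sums of any size, the induction leaves this class as soon as a row is fixed. The smallest open case has four rows and column sums $1$, $2$ and $3$. By Proposition \ref{prop:switch}, a proof of the conjecture would show that the switch chain mixes in $O(m^2n^2\log(mn))$ steps for all marginals, which is optimal for square matrices.

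\begin{thebibliography}{99}
\small
\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey. Correlation and Brascamp--Lieb inequalities for Markov semigroups. \emph{Int. Math. Res. Not.}, 2011.
\bibitem{BB} J. Borcea and P. Br\"and\'en. The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability. \emph{Invent. Math.} 177, 2009.
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{BC} A. Bristiel and P. Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.
\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148, 2024.
\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19, 2009.
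\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss. An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.} 13, 2006.
\bibitem{CK} C. J. Carstens and P. Kleer. Comparing the switch and Curveball Markov chains for sampling binary matrices with fixed marginals. arXiv preprint, 2017.
\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Adv. Appl. Math.} 32, 2004.
\bibitem{FLNU} B. K. Fosdick, D. B. Larremore, J. Nishimura and J. Ugander. Configuring random graph models with fixed degree sequences. \emph{SIAM Rev.} 60, 2018.
\bibitem{FQW} W. Fu, Q. Qin and G. Wang. Spectral gap for the binary fixed-margin swap chain. arXiv:2606.22636, 2026.
\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{KTV} R. Kannan, P. Tetali and S. Vempala. Simple Markov-chain algorithms for generating bipartite graphs and tournaments. \emph{Random Structures Algorithms} 14, 1999.
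\bibitem{LY} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.
\bibitem{OpenAI} OpenAI. Polynomial mixing of the switch chain for every graphical degree sequence. Preprint, github.com/openai/math, 2026.
\bibitem{PP} R. Pemantle and Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23, 2014.
\bibitem{Robertson} S. J. Robertson. Mixing times of switch chains via high-dimensional expansion. arXiv:2610.09506, 2026.
\bibitem{Strona} G. Strona, D. Nappo, F. Boccacci, S. Fattorini and J. San-Miguel-Ayanz. A fast and unbiased procedure to randomize ecological binary matrices with fixed row and column totals. \emph{Nature Commun.} 5, 2014.
\bibitem{TY} K. Tikhomirov and P. Youssef. Sharp Poincar\'e and log-Sobolev inequalities for the switch chain on regular bipartite graphs. \emph{Probab. Theory Related Fields} 185, 2023.
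\bibitem{Verhelst} N. D. Verhelst. An efficient MCMC algorithm to sample binary matrices with fixed marginals. \emph{Psychometrika} 73, 2008.
\end{thebibliography}

\end{document}
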